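\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\eps}{\varepsilon}
\title{Subquadratic killing words for partial injections\\
and reset words for automata with a sink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If $k$ partial injections of an $n$-element set generate the empty map, then
some product of length at most $25n^{3/2}\sqrt{k\ln(n+1)}$ is empty.
Almost-permutation automata with a sink therefore have subquadratic reset
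threshold over every fixed alphabet, although they attain Rystsov's quadratic
bound over growing alphabets. The proof averages the optimal killing cost over
random sets. Each letter has a nonnegative slack of mean one, and an entropy
inequality shows that the marginal cost of a state changes little along most
transitions. The method extends to automata in which a short word prevents all
later collisions. For the tail construction of Martyugin and of Ananichev and
Vorel, it gives the upper bound $n^2/4+O(n^{3/2}\sqrt{\log n})$, with the
optimal leading constant. Whether the constant $1/4$ holds for all binary
automata with a sink remains open.
\end{abstract}

\section{Introduction}
In a partial deterministic automaton, a word is \emph{killing} if it cannot be
read from any state. For example, let $a$ rotate three states, and let $b$ be
undefined at one state and fix the other two. Then $babab$ is killing. If all
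undefined transitions are directed to a new sink state, the killing words
become the reset words of a complete automaton.

With $n$ states, a shortest killing word has length at most $n(n+1)/2$.
Rystsov~\cite{rystsov} showed that this is attained. On $\{1,\ldots,n\}$, take
one letter for each adjacent transposition, and one letter that is undefined
at $1$ and fixes the other states. No letter lowers the sum of the occupied
states by more than one. This example has $n$ letters, all injective. For two
letters the known lower bounds are close to $n^2/4$, and the correct constant
is unknown. We show that injective letters cannot force quadratic length over
a fixed alphabet, and that the construction behind those lower bounds cannot
improve the constant $1/4$.

Let $\A$ have state set $Q$ and alphabet $\Sigma$, with $|Q|=n\ge1$ and
$|\Sigma|=k$. Letters act on the right as partial maps. For $S\subseteq Q$,
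let $Sw$ consist of the states $qw$ with $q\in S$ that are defined. The word
$w$ \emph{kills} $S$ if $Sw=\varnothing$. The automaton is \emph{mortal} if
some word kills $Q$, and $\mt(\A)$ is then the least length of such a word.

\begin{theorem}\label{thm:injective}
Let $\A$ be a mortal automaton whose letters are partial injections. If each
single state is killed by a word of length at most $D$, then
\begin{equation}\label{eq:injective}
\mt(\A)\le n+17n\sqrt{kD\ln(nD+1)}.
\end{equation}
In particular, $\mt(\A)\le25n^{3/2}\sqrt{k\ln(n+1)}$.
\end{theorem}

Thus injective automata need $\Omega(n/\log n)$ letters to reach quadratic
length. The theorem covers the binary \emph{almost-permutation automata} with
a sink~\cite{ananichev-vorel}, in which one letter is a permutation and the
other merges only one state with the sink.

Quadratic examples over a fixed alphabet must therefore use collisions between
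states. Call a word $e$ \emph{separating} if no word sends two distinct states
of $Qe$ to the same state, and call $Qe$ its \emph{core}. The core is
\emph{connected} if the edges $\{q,que\}$, where $q\in Qe$, $|u|\le1$ and $que$
is defined, form a connected graph on $Qe$.

\begin{theorem}\label{thm:core}
Let $\A$ be a mortal automaton with $k\ge2$ letters and a separating word of
length $s$. If the core is connected, then
\begin{equation}\label{eq:connected}
\mt(\A)\le\frac{n^2}{4}+O\Bigl((s+1)\,n^{3/2}\sqrt{k\ln(n+1)}\Bigr).
\end{equation}
For an arbitrary core,
\begin{equation}\label{eq:arbitrary}
\mt(\A)\le\frac{\ln2}{2}\,n^2+O_k\Bigl(\frac{(s+1)\,n^2}{\ln(n+1)}\Bigr).
\end{equation}
The constant $1/4$ in~\eqref{eq:connected} is optimal already for $k=2$ and
$s=1$.
\end{theorem}

Here $(\ln2)/2<0.347$. Automata obtained by attaching a tail to an
almost-permutation automaton have a separating letter and a connected core,
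so~\eqref{eq:connected} applies to them. We do not settle the problem for all
binary automata: Theorem~\ref{thm:core} gives nothing new when every
separating word is long.

The classical argument kills one state at a time and pays for its entire path.
We consider the optimal cost of killing a random set, and the expected increase
in that cost when one state is added. After completing a letter to a
permutation, the changes in these marginal costs along its transitions are the
average derivatives of a single nonnegative function of mean one. Few of them
can be large. A path of length $D$ over $k$ letters then contributes about
$\sqrt{kD}$ to the marginal cost of its first state.

\paragraph{Related work.}
Write $N=n+1$ for the number of states including the sink.
Martyugin~\cite{martyugin} constructed binary automata with reset threshold
$\lceil(N^2+6N-16)/4\rceil$. Ananichev and Vorel~\cite{ananichev-vorel}
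obtained $N^2/4+2N-9$ for infinitely many $N$ by attaching tails to slower
almost-permutation automata. Pribavkina~\cite{pribavkina} reached the same
leading constant using incomplete sets of words. Ryzhikov~\cite{ryzhikov}
discusses the dependence of killing words on the alphabet, and
Volkov~\cite{volkov} lists the known bounds for classes of automata. We know
of no published upper bound for the classes above that uses the alphabet size
to improve on Rystsov's.

Our entropy estimate is a biased form of the level-one inequality of
Talagrand~\cite{talagrand} and Chang~\cite{chang}. Its proof follows
Impagliazzo, Moore and Russell~\cite{imr}. The square-root saving is
analogous to the one in the Varopoulos--Carne bound for reversible
chains~\cite{carne}, but we do not assume that letters have short inverses.
Killing words for partial injections are also related to the inverted orbits
of Bartholdi and Erschler~\cite{bartholdi-erschler}.

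Section~\ref{sec:injective} proves Theorem~\ref{thm:injective}.
Section~\ref{sec:core} proves the upper bounds in Theorem~\ref{thm:core} and
applies them to tails. Lower bounds are in Section~\ref{sec:lower}.

\section{The bound for partial injections}\label{sec:injective}
We allow the maps to have different costs, since in Section~\ref{sec:core}
they will be induced by words of different lengths.

\subsection{Costs of random sets}
Let $R$ be a set of size $r\ge1$, and let $\mathcal F$ be a finite indexed
family of partial injections of $R$. Each $f\in\mathcal F$ has a cost
$c_f\ge1$, and costs add in products. Assume that every point is killed by a
product of cost at most $D$.

Let $\Phi(S)$ be the least cost of a product killing $S\subseteq R$, so that
$\Phi(\varnothing)=0$. A product killing a set also kills its subsets. After
killing $S$, at most one point of the image of $S\cup\{q\}$ remains. Hence
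$\Phi$ is finite, and
\begin{equation}\label{eq:basic}
0\le\Phi(S\cup\{q\})-\Phi(S)\le D,\qquad \Phi(S)\le c_f+\Phi(Sf).
\end{equation}
In particular, $\Phi\le rD$.

Fix $0<p<1$. In all expectations, $S$ contains each point of $R$ independently
with probability $p$. For a function $G$ on the subsets of $R$, write
$\partial_qG(S)=G(S\cup\{q\})-G(S\setminus\{q\})$. Conditioning on whether
$q\in S$ gives
\begin{equation}\label{eq:conditional}
\E G(S\cup\{q\})=\E G+(1-p)\,\E\partial_qG,\qquad
\E G(S\setminus\{q\})=\E G-p\,\E\partial_qG.
\end{equation}
The \emph{marginal cost} of $q$ is $m_p(q)=\E\partial_q\Phi$.
By~\eqref{eq:basic}, $0\le m_p(q)\le D$.

\begin{lemma}[Margulis--Russo formula]\label{lem:russo}
We have
\[
\Phi(R)=\int_0^1\sum_{q\in R}m_p(q)\,dp.
\]
\end{lemma}
\begin{proof}
Give each point $q$ its own probability $p_q$. Then $\E\Phi$ is affine in
$p_q$, with slope $\E\partial_q\Phi$. Integrate its derivative along the
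diagonal $p_q=p$, from the empty set at $p=0$ to $R$ at $p=1$.
\end{proof}

\subsection{The slack of a map}
Extend each $f\in\mathcal F$ to a permutation $\pi_f$ of $R$. Put
\[
G_f(S)=c_f+\Phi(S\pi_f)-\Phi(S),\qquad
\Delta(q,f)=m_p(q\pi_f)-m_p(q).
\]

\begin{lemma}[Slack]\label{lem:slack}
For every $f\in\mathcal F$ and $q\in R$,
\[
0\le G_f\le c_f(rD+1),\qquad \E G_f=c_f,\qquad \E\partial_qG_f=\Delta(q,f).
\]
\end{lemma}
\begin{proof}
Since $Sf\subseteq S\pi_f$, the lower bound follows from~\eqref{eq:basic}.
The upper bound follows from $\Phi\le rD$ and $c_f\ge1$. Both identities hold
because $S\pi_f$ has the same distribution as $S$.
\end{proof}

\begin{lemma}[One transition]\label{lem:one}
For every $f\in\mathcal F$ and $q\in R$,
\begin{equation}\label{eq:one}
-(1-p)\,\Delta(q,f)\le c_f,\qquad p\,\Delta(q,f)\le c_f.
\end{equation}
If $qf$ is undefined, then
\begin{equation}\label{eq:exit}
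(1-p)\,m_p(q)+p\,m_p(q\pi_f)\le c_f.
\end{equation}
\end{lemma}
\begin{proof}
For~\eqref{eq:one}, apply~\eqref{eq:conditional} to $G_f$. Both left sides are
nonnegative. If $qf$ is undefined, then
$(S\cup\{q\})f\subseteq S\pi_f\setminus\{q\pi_f\}$, and therefore
\[
\Phi(S\cup\{q\})\le c_f+\Phi(S\pi_f\setminus\{q\pi_f\}).
\]
By~\eqref{eq:conditional}, the expectations of the two sides are
$\E\Phi+(1-p)m_p(q)$ and $c_f+\E\Phi-p\,m_p(q\pi_f)$.
\end{proof}

\subsection{Many transitions of the same map}
The next lemma bounds all transitions of one map together. From now on, put
\[
\sigma=\min\{p,1-p\},\qquad \Lambda=\ln(rD+1).
\]
We will use the integral
\begin{equation}\label{eq:integral}
\int_0^1\sigma^{-1/2}\,dp=2\sqrt2.
\end{equation}

\begin{lemma}[Level-one inequality]\label{lem:level}
Suppose $\E G=c>0$ and $0\le G\le c\exp(\Lambda)$. There are numbers $h_q\ge0$
such that
\[
\sum_{q\in R}h_q\le\Lambda,\qquad
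|\E\partial_qG|\le c\left(4\sqrt{h_q/\sigma}+2h_q/\sigma\right).
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the law of $S$, and let $\nu$ be the probability measure
$(G/c)\mu$. Write $\mu_q,\nu_q$ for the laws of the indicator of $q\in S$, and
let $h_q=\operatorname{KL}(\nu_q\|\mu_q)$ be their relative entropy. Since
$\mu$ is a product measure, subadditivity of entropy gives
\[
\sum_qh_q\le\operatorname{KL}(\nu\|\mu)
=\sum_{S:\,\nu(S)>0}\nu(S)\ln\frac{G(S)}c\le\Lambda.
\]
For probability vectors $\alpha,\beta$ with $\beta$ positive, the inequality
$\ln x\le x-1$ yields
\[
\operatorname{KL}(\alpha\|\beta)
=-2\sum_{\alpha_i>0}\alpha_i\ln\sqrt{\beta_i/\alpha_i}
\ge2-2\sum_i\sqrt{\alpha_i\beta_i}
=\sum_i\bigl(\sqrt{\alpha_i}-\sqrt{\beta_i}\bigr)^2.
\]
Choose a value of the indicator with $\mu_q$-probability $\sigma$, and let $y$
be its $\nu_q$-probability. Then $|\sqrt y-\sqrt\sigma|\le\sqrt{h_q}$, so
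\[
|\nu_q(1)-p|=|y-\sigma|\le2\sqrt{\sigma h_q}+h_q.
\]
On the other hand, \eqref{eq:conditional} gives
\[
\nu_q(1)-p=\frac pc\,\E G(S\cup\{q\})-p=\frac{p(1-p)}c\,\E\partial_qG.
\]
The claim follows because $p(1-p)\ge\sigma/2$.
\end{proof}

\begin{proposition}[Path estimate]\label{prop:path}
Let $E$ be a set of at most $L$ pairs $(q,f)$. Suppose that these pairs involve
at most $\kappa$ maps, each of cost at most $c$, and that $D\le cL$. Then
\begin{equation}\label{eq:path}
\min\Bigl\{D,\sum_{(q,f)\in E}|\Delta(q,f)|\Bigr\}
\le6c\sqrt{\kappa L\Lambda/\sigma}.
\end{equation}
\end{proposition}
\begin{proof}
Put $z=\kappa\Lambda/\sigma$. By Lemma~\ref{lem:slack}, we can apply
Lemma~\ref{lem:level} to each $G_f$. The resulting numbers $h_{q,f}$ satisfy
$\sum_Eh_{q,f}/\sigma\le z$. By Cauchy--Schwarz,
\[
\sum_E|\Delta(q,f)|\le c\bigl(4\sqrt{Lz}+2z\bigr).
\]
If $z\le L$, this is at most $6c\sqrt{Lz}$. If $z>L$, then
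$D\le cL\le c\sqrt{Lz}$.
\end{proof}

Since $m_p(x)\le D$, any inequality $m_p(x)\le B+\sum_E|\Delta(q,f)|$ with
$B\ge0$ remains true when the sum is replaced by the right side
of~\eqref{eq:path}. We always use the proposition in this way.

\subsection{The length bound}
\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Take $R=Q$, and let $\mathcal F$ consist of the letters, each with cost one.
Fix a state $x$ and a shortest word $a_1\cdots a_j$ killing it, so that
$j\le D$. Put $x_0=x$ and $x_i=x_{i-1}\pi_{a_i}$. By minimality, the states
$x_0,\ldots,x_{j-1}$ are distinct and form a path in $\A$, and $x_{j-1}a_j$ is
undefined.

By~\eqref{eq:exit}, at least one of $m_p(x_{j-1})$ and $m_p(x_j)$ is at most
one. Consequently,
\[
m_p(x)\le1+\sum_{i=1}^j|\Delta(x_{i-1},a_i)|.
\]
The pairs in this sum are distinct. Proposition~\ref{prop:path}, with $c=1$,
$\kappa=k$ and $L=D$, gives
\[
m_p(x)\le1+6\sqrt{kD\Lambda/\sigma}.
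\]
Sum over $x$ and integrate. Lemma~\ref{lem:russo} and~\eqref{eq:integral} give
\[
\mt(\A)=\Phi(Q)\le n+12\sqrt2\,n\sqrt{kD\Lambda},
\]
which implies~\eqref{eq:injective}. We may always take $D=n$, and then
$\Lambda\le2\ln(n+1)$. The second term is at most
$24n^{3/2}\sqrt{k\ln(n+1)}$. For $n\ge2$, the first is at most
$n^{3/2}\sqrt{k\ln(n+1)}$. For $n=1$ we have $\mt(\A)=1$.
\end{proof}

\section{Automata with collisions}\label{sec:core}
Following each word by a separating word produces partial injections of the
core. The path estimate applies to those induced by short words, of which
there are few. Long words must pass through many states outside the core, and
we bound their total cost by counting these states.

\subsection{Restriction to the core}
Let $e$ be a separating word of length $s$ in a mortal automaton $\A$. Put
\[
R=Qe,\qquad r=|R|,\qquad t=n-r.
\]
If $R$ is empty, then $\mt(\A)\le s$. If $s>n$, both bounds in
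Theorem~\ref{thm:core} follow from $\mt(\A)\le n^2$. We therefore assume
$r\ge1$ and $s\le n$.

For a word $u$, define $qf_u=que$ for $q\in R$. This is a partial injection of
$R$, because $e$ is separating. Let $\mathcal F$ consist of the maps $f_u$
with $|u|\le n$, and give $f_u$ the cost $\max\{|u|,1\}+s$. Every state is
killed by a word of length at most $n$, so Section~\ref{sec:injective} applies
with
\[
D=n+s,\qquad \Lambda=O(\ln(n+1)).
\]
If $f_{u_1}\cdots f_{u_j}$ kills $R$, then $eu_1e\cdots u_je$ kills $Q$. Hence
\begin{equation}\label{eq:transfer}
\mt(\A)\le s+\Phi(R).
\end{equation}

\subsection{Connected cores and tails}
\begin{proof}[Proof of~\eqref{eq:connected}]
Choose a shortest word $u$ that kills some state $q\in R$. The states reached
from $q$ by the nonempty proper prefixes of $u$ are distinct and lie outside
$R$. Thus $1\le|u|\le t+1$. By~\eqref{eq:exit}, for each $p$ there is a state
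$y\in R$ with $m_p(y)\le t+1+s$.

Any $x\in R$ is joined to $y$ by a simple undirected path whose edges have the
form $\{z,zf_v\}$ with $|v|\le1$. The marginal cost changes by
$\pm\Delta(z,f_v)$ along such an edge. Apply Proposition~\ref{prop:path} with
$c=s+1$, $\kappa=k+1$ and $L=n$, noting that $D\le cL$. It gives
\[
m_p(x)\le t+1+s+6(s+1)\sqrt{(k+1)n\Lambda/\sigma}.
\]
By Lemma~\ref{lem:russo} and~\eqref{eq:integral},
\[
\Phi(R)\le rt+r(s+1)+12\sqrt2\,(s+1)\,r\sqrt{(k+1)n\Lambda}.
\]
Now use~\eqref{eq:transfer} and $rt\le n^2/4$.
\end{proof}

With the sink removed, the tail construction used
in~\cite{martyugin,ananichev-vorel} takes the following form. Let
$\alpha,\beta$ be permutations generating a transitive group on a set $R$, and
suppose that $\beta$ fixes a point $z_0$. Add new states $z_1,\ldots,z_t$,
where $t\ge1$. On $R\setminus\{z_0\}$, the letters $a,b$ act as
$\alpha,\beta$. On the remaining states put
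\[
z_ia=z_0\alpha\quad(0\le i\le t),\qquad z_ib=z_{i+1}\quad(0\le i<t),
\]
and leave $z_tb$ undefined.

\begin{corollary}\label{cor:tail}
Every mortal $n$-state automaton obtained by the tail construction satisfies
$\mt(\A)\le n^2/4+O(n^{3/2}\sqrt{\log n})$.
\end{corollary}
\begin{proof}
Let $\varphi:Q\to R$ fix $R$ and send every $z_i$ to $z_0$. Then
$\varphi(qa)=\varphi(q)\alpha$ and $\varphi(qb)=\varphi(q)\beta$ whenever the
transitions are defined. Distinct states of $R$ therefore never collide. As
$Qa=R$, the letter $e=a$ is separating. Its maps $f_\eps=\alpha$ and
$f_b=\beta\alpha$ generate a transitive group, so the core is connected.
Apply~\eqref{eq:connected}.
\end{proof}

\subsection{Arbitrary cores}
Form a directed multigraph on $R\cup\{\infty\}$. Each word $u$ with $|u|\le n$
contributes the following arcs of \emph{level} $|u|$, for $q,y\in R$:
\[
q\to qf_u\ \text{ if $qf_u$ is defined},\qquad
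q\to\infty\ \text{ otherwise},\qquad
\infty\to y\ \text{ if }y\notin Rf_u.
\]
Let $\Gamma_j$ be the spanning subgraph with the arcs of level at most $j$.
Since each $f_u$ is injective, every vertex of $\Gamma_j$ has equal indegree
and outdegree. Its connected components are therefore strongly connected.
Let $N_j$ count the components that do not contain $\infty$. The sequence
$N_j$ is nonincreasing, and $N_n=0$.

\begin{lemma}[Counting components]\label{lem:components}
We have $N_1+\cdots+N_n\le t$.
\end{lemma}
\begin{proof}
Let $j\ge1$, and let $C$ be a component of $\Gamma_j$ that does not contain
$\infty$. For $q\in C$ and $|u|\le j$, the state $que$ is defined and belongs
to $C$. For $i\le j$, put $C_i=\{qu:q\in C,\ |u|\le i\}$. If $C_j=C_{j-1}$,
then every letter is defined on $C_{j-1}$ and maps it into itself,
contradicting mortality. Choose $z\in C_j\setminus C_{j-1}$. Then $ze\in C$.

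Suppose $z=qv$ with $q\in R$ and $|v|<j$. The arc $q\to ze$ belongs to
$\Gamma_j$, so $q\in C$ and $z\in C_{j-1}$, a contradiction. Thus the distance
from $R$ to $z$ in $\A$ is exactly $j$. The state $z$ lies outside $R$, and it
determines both $j$ and the component $C$ containing $ze$. This gives an
injection from the pairs $(j,C)$ into $Q\setminus R$.
\end{proof}

\begin{lemma}[Paths with few long arcs]\label{lem:few}
From any vertex of $\Gamma_n$ to any other, there is a simple directed path
that has at most $N_j$ arcs of level greater than $j$, for every
$1\le j\le n$.
\end{lemma}
\begin{proof}
The graph $\Gamma_n$ is strongly connected. Among the walks with the given
endpoints, minimize lexicographically the numbers of arcs of levels
$n,n-1,\ldots,0$. A minimizing walk is simple.

Suppose it has more than $N_j$ arcs of level greater than $j$. Removing these
arcs leaves at least $N_j+2$ pieces, each inside a component of $\Gamma_j$.
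There are only $N_j+1$ components, so two pieces lie in the same one. Replace
the part between them by a path in $\Gamma_j$. This removes an arc of level
greater than $j$ and adds none, contradicting minimality.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:arbitrary}]
We may assume $n\ge k^2$. Put $\ell=\lfloor\frac12\log_kn\rfloor$. Call an arc
\emph{short} if its level is at most $\ell$, and \emph{long} otherwise. The
cost of an arc is the cost of the map that contributes it. Short arcs come
from at most $2k^\ell\le2\sqrt n$ maps, each of cost at most $\ell+s$.

Consider a path supplied by Lemma~\ref{lem:few}. By
Lemma~\ref{lem:components}, it has at most $N_\ell\le t/\ell$ long arcs, and
\[
\sum_{\text{long arcs}}(\text{level}-1)
=\sum_{j=1}^n\#\{\text{long arcs of level greater than }j\}
\le\sum_{j=1}^nN_j\le t.
\]
The long arcs together with any one short arc therefore cost at most
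\[
B=t+(s+1)t/\ell+\ell+s.
\]

Fix $x\in R$, and first take such a path from $x$ to $\infty$. Let $E$ contain
the pairs $(q,f)$ of its short arcs inside $R$. Apply the first inequality
of~\eqref{eq:one} to its long arcs inside $R$. For the last arc $q\to\infty$,
inequality~\eqref{eq:exit} gives $(1-p)m_p(q)\le c_f$. Telescoping along the
path gives
\[
m_p(x)\le\frac{B}{1-p}+\sum_E|\Delta(q,f)|.
\]

Next take such a path from $\infty$ to $x$, and define $E'$ in the same way.
Its first arc is $\infty\to y$ with $y\notin Rf$ for some $f$. Then $y=q\pi_f$
for a point $q$ at which $f$ is undefined, so~\eqref{eq:exit} gives
$p\,m_p(y)\le c_f$. Using the second inequality of~\eqref{eq:one} on the long
arcs inside $R$, we obtain
\[
m_p(x)\le\frac Bp+\sum_{E'}|\Delta(q,f)|.
\]

Use the first estimate when $p\le1/2$ and the second otherwise.
Proposition~\ref{prop:path}, with $c=\ell+s$, $\kappa=2\sqrt n$ and $L=n$,
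yields
\[
m_p(x)\le\frac{B}{\max\{p,1-p\}}+6(\ell+s)\sqrt{2n^{3/2}\Lambda/\sigma}.
\]
The integral of $1/\max\{p,1-p\}$ over $(0,1)$ is $2\ln2$. Hence
Lemma~\ref{lem:russo} gives
\[
\Phi(R)\le(2\ln2)\,rB+O\Bigl((\ell+s)\,n^{7/4}\sqrt{\ln(n+1)}\Bigr).
\]
Since $rt\le n^2/4$ and $\ell=\Theta_k(\ln(n+1))$, the result follows
from~\eqref{eq:transfer}.
\end{proof}

\section{Lower bounds}\label{sec:lower}
The lower bound $n^2/4$ is due to Martyugin~\cite{martyugin}. We include a
simple family for which both this leading term and the hypotheses of
Theorem~\ref{thm:core} are easy to check.

\begin{proposition}\label{prop:lower}
Let $n\ge4$ and $r=\lfloor n/2\rfloor$. There is a mortal binary automaton with
$n$ states, a separating letter and a connected core, for which
$\mt(\A)\ge r^2+r+1$.
\end{proposition}
\begin{proof}
Take the states $0,\ldots,2r-1$. The letter $a$ adds one modulo $2r$. The
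letter $b$ is undefined at $2r-1$ and replaces every other state by its
remainder modulo $r$. If $n$ is odd, add a state with no transitions. Each
state can be killed, so the automaton is mortal.

We have $Qb=\{0,\ldots,r-1\}$. Both letters permute the residues modulo $r$,
so $b$ is separating. The word $ab$ rotates its core, which is therefore
connected.

After the first $b$ in a killing word, all $r$ core states are occupied. They
never collide, and each later $b$ kills at most one of them. Every $b$ returns
the survivors to $\{0,\ldots,r-1\}$. A later $b$ can thus kill a state only if
it is immediately preceded by $a^r$. The word has length at least $1+r(r+1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:core}. We do not determine the
optimal exponent in Theorem~\ref{thm:injective}, and we do not know whether
the constant in~\eqref{eq:arbitrary} can be lowered to $1/4$.

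\end{document}
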